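# A Chain Condition for Register-bounded Synthesis, with Applications to Bit-vectors, Strings and Divisibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Register-bounded synthesis asks whether a universal register automaton is realised by a transducer with a given number of registers. Exibard, Filiot and Khalimov proved it decidable whenever the feasible behaviours over the data domain have a computable ω-regular approximation. Beyond oligomorphic domains, their approximations come from a dedicated analysis of $(\mathbb N,<)$ and from reductions to that domain.

We show that regular approximations exist for every *Noetherian* domain, that is, every domain with no infinite strictly increasing chain of existentially definable sets. Hence, for a fixed number of registers, synthesis over any such domain is in ExpTime, with no computability assumption on the domain. We then give a pumping condition under which the approximations can be computed. We obtain decidability, for arbitrarily many registers, over bit-vectors of unbounded width with bitwise operations and comparison, over strings with prefix order, lexicographic order and regular predicates, and over the divisibility lattice. For arrays over a finite monoid, with pointwise operations and a product test, we find the exact border: synthesis is decidable iff the domain is Noetherian iff the monoid is a union of groups.

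## 1 Introduction

**Synthesis.** The goal of reactive synthesis is to turn a specification of infinite input-output sequences into a system that satisfies it on every input. Over finite alphabets, Büchi and Landweber [BL69] solved this problem for ω-regular specifications. Systems that handle identifiers, sets of processes or strings need an infinite alphabet equipped with predicates, called a data domain.

**Register automata.** A register automaton stores finitely many data values and tests them against the value being read. A register transducer also outputs stored values. Synthesis of transducers from universal register automata (URA) is undecidable even if equality is the only predicate [EFR21]. The *register-bounded* problem [KMB18] limits the number of registers of the transducer, but not its number of states. Its decidability depends on the data domain.

**Known synthesis results.** Exibard, Filiot and Khalimov [EFK22] reduced this problem to a question about languages. Call an infinite sequence of tests and assignments *feasible* if some data word satisfies it. A *regular approximation* is an ω-regular language that contains all feasible sequences and no infeasible ultimately periodic one. If regular approximations can be computed, then register-bounded synthesis is decidable.

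This leaves the question of which domains have regular approximations. For oligomorphic domains, such as $(\mathbb Q,<)$, feasibility is itself ω-regular. For $(\mathbb N,<)$, the approximation comes from a study of chains of inequalities [DD07, EFK21]. The other domains of [EFK22] are reduced to $(\mathbb N,<)$. Table 1 compares these results with ours.

| Data domain | Register-bounded synthesis |
|---|---|
| $(\mathbb D,=)$, $(\mathbb Q,<)$ | decidable [KMB18, EFK22] |
| $(\mathbb N,<)$, $(\mathbb Z^d,<^d)$, strings with prefix order | decidable [EFK22] |
| every Noetherian domain | ExpTime for fixed numbers of registers (Theorem 6) |
| arrays over a finite monoid $M$ | decidable iff $M$ is a union of groups (Theorem 13) |
| $(\mathbb N,<,\mathsf{and},\mathsf{or},\mathsf{xor})$ | decidable (Corollary 12) |
| strings with prefix order, lexicographic order, regular predicates | decidable (Theorem 14) |
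| positive integers with divisibility, gcd, lcm | decidable (Theorem 15) |

*Table 1. Known and new results.*

**Contributions.** We call a domain *Noetherian* if, in each dimension, every increasing chain of existentially definable sets stabilises. An oligomorphic domain has only finitely many definable sets in each dimension, so it is Noetherian. So are $(\mathbb N,<)$, $(\mathbb Z^d,<^d)$ and strings with the prefix order. The condition mentions neither automata nor infinite words. Our main result is:

> *Every Noetherian data domain has regular approximations.*

In this generality the approximation exists but need not be computable from the number of registers. That is enough for an ExpTime algorithm for each fixed number of registers. Our second result makes the number of registers part of the input. It concerns *pumpable* domains, whose values are encoded by words that can be pumped without falsifying existential formulas:

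> *Over every pumpable domain, register-bounded synthesis is decidable.*

These results cover domains with operations, and transducers may use the operations to compute their outputs. For instance, one register can hold an arbitrarily large set of pending requests and be updated by union and difference.

**Technical contributions.** The main proof uses the chain condition three times. Together with Ramsey's theorem, it shows that every ω-regular language with a feasible word has an ultimately periodic feasible word. Next, it yields a single set $W$ of pairs of valuations that witnesses which loops can be repeated forever. Finally, it splits the relevant valuations into finitely many irreducible pieces, from which we build a finite automaton.

To compute this automaton over an automatic domain, it is enough to bound the number of pieces. For pumpable domains we derive the bound from a well-quasi-order on words, which we analyse with factorisation forests.

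**Related works.** Approximations that are exact on ultimately periodic words go back to Demri and D'Souza [DD07]. Their use for register-bounded synthesis, recalled as Fact 1, is from [EFK22]. Dauvier, Filiot and Reynier [DFR26] apply them to synthesis from Constraint LTL. For satisfiability, a different general criterion is given in [CKL13], and emptiness over linear orders is studied in [ST11]. Michaliszyn [Mic26] proves undecidability for strings with prefix, suffix and infix constraints.

The closest technique is that of Kartzow and Weidner [KW15]. They decide emptiness of constraint automata over order trees using a well-quasi-order on valuations, common upper bounds, and embeddings that stretch strings. Section 5.2 adapts their embeddings.

We also use several established tools. Noetherian spaces were brought to verification by Goubault-Larrecq [Gou07], and finite ideal decompositions yield automata in [CLM+18]. Encoding $uv^\omega$ by a finite word is from [CNP93]. The comb-shaped sequences in Section 4.2 are standard for automatic structures [TL08, BGLZ22]. Factorisation forests are used to reprove Higman's lemma in [CMR+17], and Kunc [Kun05] relates other well-quasi-orders on words to chains of simple semigroups.

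## 2 Synthesis Problem

**Data domains.** A *data domain* $\mathcal D$ consists of a countably infinite set $\mathbb D$, finitely many predicates including equality, and finitely many constants including an initial value $c_0$. Operations are represented by their graphs.

A subset of $\mathbb D^m$ is *open* if it is defined by a formula $\exists\bar y\,\psi(\bar x,\bar y)$, where $\psi$ is quantifier-free and may use negation and the constants of $\mathcal D$. Open sets are closed under finite unions, finite intersections and projections.

**Action words.** Fix $\ell$ registers. A *valuation* is an element of $\mathbb D^\ell$, and the initial valuation is $\nu_0=(c_0,\dots,c_0)$. A *test* is a conjunction of literals over the registers, the constants and a symbol $\star$ for the incoming value. An *assignment* is a set of registers that receive this value. An *action* is a pair of a test and an assignment. There are finitely many actions, and each denotes an open relation between the old and the new valuation.

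More generally, an *action alphabet* $A$ is any finite set of existential formulas defining relations on $\mathbb D^\ell$. For $v\in A^*$, let $⟦v⟧\subseteq\mathbb D^{2\ell}$ be the composition of the relations of its letters. This set is open. A word $\alpha_0\alpha_1\cdots\in A^\omega$ is *feasible* if there are valuations $\nu_1,\nu_2,\dots$ with $(\nu_i,\nu_{i+1})\in⟦\alpha_i⟧$ for all $i\ge0$. We write $\mathsf{FEAS}$ for the set of feasible words.

A *lasso* is a word $uv^\omega$ with $u\in A^*$ and $v\in A^+$. A *regular approximation* is an ω-regular language $\mathsf{QF}\supseteq\mathsf{FEAS}$ all of whose lassos are feasible. Following [EFK22], $\mathcal D$ is *regapprox* if, given $\ell$, one can compute a Büchi automaton for a regular approximation over the alphabet of all actions.

**Register automata and transducers.** A *URA* is a finite parity automaton whose transitions are labelled by actions. A run on a data word in $\mathbb D^\omega$ starts with valuation $\nu_0$ and follows transitions whose tests hold. The word is accepted if all its infinite runs satisfy the parity condition.

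A *$k$-register transducer* is a finite Mealy machine. It reads the truth values of all atoms over its $k$ registers, the constants and the input value. It answers with an assignment and a register, whose updated content is the output. It *realises* a URA if the URA accepts all its alternating input-output words.

**Synthesis problem.** The *register-bounded synthesis problem* over $\mathcal D$ is:

- input: a URA $S$ with $r$ registers and a number $k$;
- output: a $k$-register transducer realising $S$, or "no" if there is none.

**Fact 1** ([EFK22, Section 3]). *Given a Büchi automaton for a regular approximation over $k+r$ registers, one can solve the instance $(S,k)$. If $k$, $r$ and this automaton are fixed, exponential time suffices.*

*Proof.* We recall the argument. A sequence $t$ of transducer labels and an action word $s$ of $S$ combine into an action word $t\otimes s$ over $k+r$ registers, which is feasible iff one data word satisfies both. Let $\mathrm{Bad}(X)$ be the set of all $t$ such that $t\otimes s\in X$ for some $s$ labelling a rejecting path of $S$. A transducer realises $S$ iff it has no label sequence in $\mathrm{Bad}(\mathsf{FEAS})$.

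For a fixed transducer, the words $t\otimes s$ with $t$ one of its label sequences and $s$ labelling a rejecting path form an ω-regular language. Nonempty ω-regular languages contain lassos, so this language meets $\mathsf{QF}$ iff it meets $\mathsf{FEAS}$. It remains to find a Mealy machine avoiding $\mathrm{Bad}(\mathsf{QF})$, which is an ω-regular synthesis problem [BL69]. With the parameters fixed, $\mathrm{Bad}(\mathsf{QF})$ has a Büchi automaton of polynomial size. Determinising it and solving the parity game takes exponential time. ∎

*Remark.* We prove all approximation results for arbitrary action alphabets. By the same argument, they apply to URAs that guess values. They also apply to transducers that choose their updates from a given finite set of functions with open graphs, such as $r_1:=r_1\ \mathsf{or}\ \star$.

## 3 Sufficient Condition for Regular Approximation

**Definition.** A data domain is *Noetherian* if for no $m$ there is an infinite chain $U_0\subsetneq U_1\subsetneq\cdots$ of open subsets of $\mathbb D^m$.

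Equivalently, every union of open subsets of $\mathbb D^m$ equals a finite subunion. In particular, every such union is open.

*Example.* The naturals with $0$ and successor are not Noetherian, since each set $\{0,\dots,n\}$ is open. In $(\mathbb N,<,0)$, an existential formula can say that $x$ is at least $5$, but not that it is at most $5$. This domain is Noetherian by Proposition 7.

### 3.1 General Decidability Result

Fix a Noetherian domain and an action alphabet $A$ over $\ell$ registers. We first show that it is enough to understand lassos.

**Lemma 2.** *Every ω-regular language that contains a feasible word contains a feasible lasso.*

*Proof.* The language is a finite union of sets $UV^\omega$ with $V\subseteq A^+$. Let $uv_0v_1\cdots$ be feasible, with $u\in U$ and all $v_i\in V$. In a witnessing sequence, let $a_i$ be the valuation after $uv_0\cdots v_{i-1}$. Then
$$(a_i,a_j)\in\bigcup_{v\in V^+}⟦v⟧\qquad\text{for all }i<j.$$
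This union equals a finite subunion. By Ramsey's theorem there are a single $v\in V^+$ and indices $i_0<i_1<\cdots$ with $(a_{i_n},a_{i_{n+1}})\in⟦v⟧$ for all $n$. So the lasso $uv_0\cdots v_{i_0-1}v^\omega\in UV^\omega$ is feasible. ∎

Feasibility of a lasso involves infinitely many valuations. We replace it by a condition on two. For $u,v\in A^*$ define the open set
$$O(u,v)=\{(a,b)\mid(\nu_0,a)\in⟦u⟧\text{ and }(a,b)\in⟦v⟧\}.$$
Call $W\subseteq\mathbb D^{2\ell}$ a *witness set* if for all $u\in A^*$ and $v\in A^+$:

- **(W1)** if $O(u,v)$ meets $W$, then $uv^\omega$ is feasible;
- **(W2)** if $uv^\omega$ is feasible, then $O(uv^i,v^j)$ meets $W$ for some $i\ge0$ and $j\ge1$.

**Lemma 3.** *There is a witness set.*

*Proof.* Call $U\subseteq\mathbb D^{2\ell}$ *recurrent* if there are valuations $a_0,a_1,\dots$, not necessarily distinct, with $(a_i,a_j)\in U$ for all $i<j$. By Ramsey's theorem, a finite union of non-recurrent sets is non-recurrent. Hence the union $Z$ of all non-recurrent open sets is non-recurrent. Let $W$ be the complement of $Z$. Then an open set is recurrent iff it meets $W$.

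If $O(u,v)$ is recurrent, then $uv^\omega$ is feasible. This gives (W1). If $uv^\omega$ is feasible, the valuations after the prefixes $uv^i$ show that the open set $\bigcup_{i\ge0,j\ge1}O(uv^i,v^j)$ is recurrent. This gives (W2). ∎

A set $I\subseteq\mathbb D^m$ is *irreducible* if, whenever two open sets both meet $I$, their intersection meets $I$. The next lemma is a standard property of Noetherian spaces.

**Lemma 4.** *Every $T\subseteq\mathbb D^m$ is a finite union of irreducible sets.*

*Proof.* Otherwise choose a maximal open $Z$ such that $T\setminus Z$ is not such a union. Then $T\setminus Z$ is not irreducible, so there are open sets $X,Y$ that meet it while $X\cap Y$ does not. Thus $T\setminus Z$ is the union of $T\setminus(Z\cup X)$ and $T\setminus(Z\cup Y)$. By maximality both are finite unions of irreducible sets, a contradiction. ∎

We now build the automaton. It considers three valuations: the two ends of the loop and the current one. It only has to remember which irreducible pieces remain possible.

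**Lemma 5.** *Let $W$ be a witness set such that $W\times\mathbb D^\ell$ is a union of at most $N$ irreducible sets. Then some regular approximation is recognised by a Büchi automaton whose number of states is bounded by a computable function of $N$.*

*Proof.* We first show that
$$L=\{u\#v\mid u,v\in A^*,\ O(u,v)\cap W\ne\varnothing\}$$
is regular. Define open sets of triples $(a,b,x)$ of valuations by the following conditions:
$$
\begin{aligned}
X_u&:\ (\nu_0,x)\in⟦u⟧, & Y_{u\#v}&:\ (x,a)\in⟦u⟧\wedge(a,b)\in⟦v⟧,\\
X_{u\#v}&:\ (\nu_0,a)\in⟦u⟧\wedge(a,x)\in⟦v⟧,\quad & Y_v&:\ (x,b)\in⟦v⟧.
\end{aligned}
$$
Suppose $yz$ contains exactly one $\#$. Then $yz\in L$ iff $X_y\cap Y_z$ meets $W\times\mathbb D^\ell$. By irreducibility, this holds iff some piece meets both $X_y$ and $Y_z$. So the residual $y^{-1}L$ depends only on the number of symbols $\#$ in $y$ and on the pieces met by $X_y$. It is empty if $y$ has two such symbols. Thus $L$ has a deterministic automaton with at most $2^{N+1}+1$ states.

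Let $h:A^*\to H$ be the morphism into the transition monoid of this automaton. By (W1) and (W2),
$$uv^\omega\text{ is feasible}\iff uv^i\#v^j\in L\text{ for some }i\ge0,\ j\ge1.$$
Hence feasibility of $uv^\omega$ depends only on $(h(u),h(v))$.

Call $(s,t)\in H^2$ *good* if $st=s$, $t^2=t$, and $(s,t)=(h(u),h(v))$ for some feasible $uv^\omega$. Put
$$\mathsf{QF}=\bigcup_{(s,t)\text{ good}}h^{-1}(s)\,\big(h^{-1}(t)\cap A^+\big)^\omega .$$
This language has a Büchi automaton with $O(|H|^3)$ states.

Let $w\in\mathsf{QF}$ be a lasso, factorised according to a good pair $(s,t)$. Since $w$ has finitely many distinct suffixes, the same suffix starts at two cut points. So $w=uv^\omega$ with $h(u)=s$ and $h(v)=t$, and $w$ is feasible.

Conversely, a feasible lasso $uv^\omega$ equals $uv^n(v^n)^\omega$ with $h(v^n)$ idempotent, so it lies in $\mathsf{QF}$. The complement of $\mathsf{QF}$ is therefore an ω-regular language with no feasible lasso. By Lemma 2 it has no feasible word. ∎

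**Theorem 6.** *Let $\mathcal D$ be a Noetherian data domain. Then:*

- *every action alphabet over $\mathcal D$ has a regular approximation;*
- *for all fixed $k$ and $r$, synthesis of $k$-register transducers from $r$-register URAs over $\mathcal D$ is solvable in exponential time.*

*Proof.* Lemmas 3, 4 and 5 give the first item. For fixed $k$ and $r$, one Büchi automaton serves for all instances. We build it into the algorithm of Fact 1. ∎

### 3.2 Register-bounded Synthesis over Labelled Trees

A quasi-order is a *well-quasi-order* (wqo) if every infinite sequence has indices $i<j$ with $x_i\le x_j$. Wqos are closed under finite products, finite unions, subsets and monotone images. A *tree order* is a partial order in which the predecessors of each element form a chain. Linear orders and prefix orders are examples.

**Proposition 7.** *Every tree order with finitely many constants and finitely many arbitrary unary predicates is Noetherian.*

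*Proof.* Suppose $U_0\subsetneq U_1\subsetneq\cdots$ are open, and pick $a_n\in U_n\setminus U_{n-1}$ for $n\ge1$. Let $F_n$ be a finite substructure containing the constants, $a_n$, and witnesses for $a_n\in U_n$. It is a finite forest. Label each node by the predicates it satisfies and by the constants and coordinates of $a_n$ that it equals.

By Kruskal's theorem [Kru60], finite forests labelled from a finite set are a wqo under label-preserving order embeddings. So $F_i$ embeds into $F_j$ for some $i<j$. The embedding sends $a_i$ to $a_j$ and preserves quantifier-free formulas. Hence $a_j\in U_i\subseteq U_{j-1}$, a contradiction. ∎

Theorem 6 thus applies to all these domains, even if the order or the labels are not computable. It also applies to $(\mathbb Z^d,<^d)$, whose open sets are open sets of $(\mathbb Z,<)$ in a higher dimension.

## 4 Computing the Approximations

We now make the number of registers part of the input. A domain is *automatic* if its values can be encoded by finite words or finite trees so that the set of codes and all predicates are recognised by synchronous automata. We use two known facts about such domains.

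- First-order definable relations are effectively automatic [BG00].
- Given an automaton for a transitive relation $\rho$, one can compute an automaton for the set of elements that start an infinite $\rho$-path [TL08] (see also [BGLZ22]).

### 4.1 A Bound on the Number of Pieces Suffices

**Lemma 8.** *Let $\mathcal D$ be Noetherian and automatic. Suppose that from an action alphabet over $\ell$ registers one can compute a number $N$ such that, for some witness set $W$, the set $W\times\mathbb D^\ell$ is a union of at most $N$ irreducible sets. Then regular approximations over $\mathcal D$ are computable. In particular, $\mathcal D$ is regapprox.*

*Proof.* We first decide whether a given lasso $uv^\omega$ is feasible. Compute $\rho_n=\bigcup_{1\le j\le n}⟦v^j⟧$ until $\rho_{n+1}=\rho_n$, which happens by the chain condition. Then $\rho_n$ is the transitive closure of $⟦v⟧$. The lasso is feasible iff some $a$ with $(\nu_0,a)\in⟦u⟧$ starts an infinite $\rho_n$-path, and this is decidable.

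Now list all Büchi automata within the bound of Lemma 5. As long as two remaining automata have different languages, compute a lasso on which they disagree, decide its feasibility, and discard the automaton that is wrong. An automaton for a regular approximation is never discarded. At the end, all remaining automata are equivalent to it. ∎

To find $N$ we use a quasi-order on $\mathbb D^m$. Write $a\sqsubseteq b$ if every open set containing $a$ contains $b$. A set is *directed* if any two of its elements have a common upper bound in it. We make three observations.

1. If $\sqsubseteq$ is a wqo on every $\mathbb D^m$, then $\mathcal D$ is Noetherian. Indeed, elements $a_n\in U_n\setminus U_{n-1}$ of a strict chain satisfy $a_i\not\sqsubseteq a_j$ for $i<j$.
2. Every $\sqsubseteq$-directed set is irreducible.
3. If $f$ is an embedding of $\mathcal D$ into itself, then $a\sqsubseteq f(a)$.

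### 4.2 Pumpable Domains

Let $h:\Delta^*\to H$ be a morphism into a finite monoid, with $\Delta$ finite, and let $e\ge1$. The *pumping order* $\le_{h,e}$ is the reflexive transitive closure of the steps
$$p\,x\,q\ \longrightarrow\ p\,x\,u_1\,x\cdots u_e\,x\,q,\qquad\text{where }h(x)=h(u_1)=\dots=h(u_e)\text{ is idempotent}.\tag{1}$$
It is compatible with concatenation and preserves images under $h$. The following lemma is proved in Appendix A.

**Lemma 9.** *The order $\le_{h,e}$ is a wqo. Moreover, one can compute from $|\Delta|$ and $|H|$ a number $N$ such that $\Delta^*$ is a union of at most $N$ sets directed under $\le_{h,e}$.*

A *presentation* of $\mathcal D$ is a surjection $[\cdot]:\Sigma^*\to\mathbb D$, where $\Sigma$ is finite and has a blank letter $\square$ with $[w\square]=[w]$. A word over $\Sigma^m$ has $m$ tracks and so denotes an $m$-tuple. We require that, for each predicate, the words denoting its tuples form a regular language. Then $\mathcal D$ is automatic, and the words denoting the elements of any open set form a regular language.

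**Definition.** A domain is *pumpable* if it has a presentation for which, given $m$, one can compute a morphism $h$ from $(\Sigma^m)^*$ into a finite monoid and a number $e\ge1$ such that $w\le_{h,e}w'$ implies $[w]\sqsubseteq[w']$.

It suffices to check this implication for a single step (1).

**Theorem 10.** *Every pumpable domain is Noetherian and regapprox. Register-bounded synthesis over it is decidable, and a transducer can be constructed when one exists.*

*Proof.* By Lemma 9, $(\mathbb D^m,\sqsubseteq)$ is a monotone image of a wqo. So the domain is Noetherian. By Fact 1, it remains to verify the hypothesis of Lemma 8.

*The set $W$.* Let $\Gamma=\Sigma^\ell$, and take $(h,e)$ for $m=2\ell$. Choose $n\ge1$ such that all $n$-th powers in the monoid are idempotent, and put $E=2en$. For $\lambda,\alpha,\beta\in\Gamma^*$ with $|\alpha|=|\beta|$, define
$$b_i=[\lambda\,\alpha^{Ei}\beta]\qquad(i\ge1).$$
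Let $W$ be the set of all pairs $(b_1,b_2)$ obtained in this way.

In this proof, $y\otimes z$ stacks two words of equal length, and $\square$ also stands for a blank word of the required length. The pair $(b_i,b_{i+1})$ is denoted by
$$w_i=(\lambda\otimes\lambda)\,(\alpha\otimes\alpha)^{Ei}\,(\beta\otimes\alpha)\,(\square\otimes\alpha)^{E-1}\,(\square\otimes\beta).\tag{2}$$

*Condition (W1).* Step (1) with $x=u_1=\dots=u_e=(\alpha\otimes\alpha)^n$ turns $w_i$ into $w_{i+1}$. So if $O(u,v)$ contains $(b_1,b_2)$, it contains every $(b_i,b_{i+1})$. Then $uv^\omega$ is feasible.

*Condition (W2).* Let $uv^\omega$ be feasible, and let $U=\bigcup_{i\ge0,j\ge1}O(uv^i,v^j)$. There are valuations $a_0,a_1,\dots$ with $(a_i,a_j)\in U$ for all $i<j$. As $U$ is open, the words denoting its elements are recognised by a morphism $g$ into a finite monoid.

Let $z_i\in\Gamma^\omega$ be a word denoting $a_i$, followed by blanks. By compactness, we may pass to a subsequence converging to some $z\in\Gamma^\omega$. Passing to a further subsequence, we obtain positions $t_0<t_1<\cdots$ such that $z_i$ agrees with $z$ before $t_i$ and is blank from $t_{i+1}$ on.

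For $i<j$ put $\alpha_{ij}=z[t_i,t_j)$ and $\beta_{ij}=z_i[t_i,t_j)$. Colour $(i,j)$ by the $g$-images of
$$\alpha_{ij}\otimes\alpha_{ij},\quad\beta_{ij}\otimes\alpha_{ij},\quad\square\otimes\alpha_{ij},\quad\square\otimes\beta_{ij}.$$
By Ramsey's theorem, after one more passage to a subsequence, all pairs have the same colour. The properties of the positions $t_i$ are preserved.

Take $\lambda=z[0,t_0)$, $\alpha=\alpha_{01}$ and $\beta=\beta_{01}$. The pair $(a_E,a_{2E})\in U$ is denoted by the prefix of length $t_{2E+1}$ of $z_E\otimes z_{2E}$. Cut this prefix at $t_0,\dots,t_{2E}$. The resulting factors have the same $g$-images as the successive factors of $w_1$ in (2). Hence $(b_1,b_2)\in U$.

*The number of pieces.* An element of $W\times\mathbb D^\ell$ is denoted by a word made of $2E+3$ blocks. The first has length $|\lambda|$, the next $2E+1$ have length $|\alpha|$, and the last holds whatever remains of the third valuation. Let $\xi_0,\dots,\xi_{2E+2}$ be the parts of the third valuation in these blocks. The element is determined by
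$$y_1=\lambda\otimes\xi_0,\qquad y_2=\alpha\otimes\beta\otimes\xi_1\otimes\dots\otimes\xi_{2E+1},\qquad y_3=\xi_{2E+2}.$$
These range over all words on the alphabets $\Gamma^2$, $\Gamma^{2E+3}$ and $\Gamma$. Block $i$ is the image of one of the $y_j$ under a fixed letter-to-letter morphism $g_i$.

Take $(h',e')$ for $m=3\ell$. Let $h_j$ be the product of the morphisms $h'\circ g_i$ over the blocks that come from $y_j$. Each such $g_i$ maps a pumping step for $(h_j,e')$ to one for $(h',e')$. So $(W\times\mathbb D^\ell,\sqsubseteq)$ is a monotone image of a product of three pumping orders. Products and monotone images of directed sets are directed. Lemma 9 therefore gives a computable bound on the number of directed, hence irreducible, pieces. ∎

## 5 Applications

### 5.1 Bit-vectors and Arrays

Let $\Sigma$ be a finite alphabet containing $\square$ and at least one other letter. An *array* is a map $x:\mathbb N\to\Sigma$ that is blank almost everywhere. The only constant is the blank array. We consider two kinds of predicates.

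- A *pointwise predicate* says that $(x_1(i),\dots,x_n(i))\in\Theta$ for all $i$, where $\Theta\subseteq\Sigma^n$ contains $(\square,\dots,\square)$. Equality is pointwise.
- A *fold over a finite monoid $M$* says that $\prod_{i=0,1,\dots}\sigma(x_1(i),\dots,x_n(i))=s$, where $s\in M$ and $\sigma:\Sigma^n\to M$ maps $(\square,\dots,\square)$ to $1$.

A finite monoid is a union of groups, or *completely regular*, iff there is $e\ge1$ with $s^{e+1}=s$ for all its elements $s$.

**Lemma 11.** *Let $M$ be a finite completely regular monoid. Every domain of arrays with finitely many pointwise predicates and folds over $M$ is pumpable.*

*Proof.* Fix $e$ as above. We need the following identity: if $t=s_1\cdots s_n$ and $y$ is a product of elements of $\{s_1,\dots,s_n\}$, then
$$t\,(yt)^e=t.\tag{3}$$
By Clifford's theorem [How95, Theorem 4.1.3], $M$ has a morphism onto a semilattice whose fibres are completely simple semigroups. The elements $t$ and $yt^e$ lie in the same fibre. In a completely simple semigroup, $b$ is always a left multiple of $ab$. Since $yt=(yt^e)t$, we get $t=z\,yt$ for some $z$. Hence $t(yt)^e=z(yt)^{e+1}=z\,yt=t$.

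A word presents the array obtained by appending blanks. For $w\in(\Sigma^m)^*$, let $h(w)$ record the set of letters of $w$ and, for every map $\sigma:\Sigma^m\to M$, the product of $\sigma$ along $w$.

Consider a step (1), and suppose that $[pxq]$ satisfies $\exists\bar y\,\psi$. Pad $q$ with blanks if necessary, and add tracks for the witnesses and the constant. This gives a word $\tilde p\tilde x\tilde q$. For each letter $\gamma$ of $x$, choose a letter $\hat\gamma$ of $\tilde x$ that extends it. Each $u_i$ has the same letters as $x$, so we may replace every $\gamma$ in $u_i$ by $\hat\gamma$ to get a word $\hat u_i$. We claim that each atom of $\psi$ has the same truth value on
$$\tilde p\,\tilde x\,\tilde q\qquad\text{and}\qquad\tilde p\,\tilde x\,\hat u_1\,\tilde x\cdots\hat u_e\,\tilde x\,\tilde q.$$

The two words have the same set of letters, which settles pointwise atoms. For a fold, view its map $\sigma$ as defined on whole letters, and let $t$ be its product along $\tilde x$. The products along the $\hat u_i$ all equal the same element $y$, because $\gamma\mapsto\sigma(\hat\gamma)$ extends to a map recorded by $h$. Every factor of $y$ occurs in $t$. By (3), the two total products agree. So the pumped tuple satisfies $\exists\bar y\,\psi$. ∎

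**Corollary 12.** *Register-bounded synthesis is decidable over $(\mathbb N,<,\mathsf{and},\mathsf{or},\mathsf{xor},0)$, where the operations are bitwise. This remains true with tests on the number of ones modulo a fixed $q\ge1$.*

*Proof.* View a number as the array of its bits, least significant first. The graphs of the operations are pointwise. Let $M_0=\{1,\mathsf L,\mathsf G\}$, where a product of two non-identity elements is the right-hand one. Put $\sigma(0,1)=\mathsf L$, $\sigma(1,0)=\mathsf G$, and $\sigma=1$ otherwise. Then $x<y$ iff the product is $\mathsf L$. Counting ones is a fold over $\mathbb Z_q$. Apply Lemma 11 to $M_0\times\mathbb Z_q$, and then Theorem 10. ∎

The assumption on $M$ cannot be weakened. For a nontrivial finite monoid $M$, let $\mathrm{Arr}(M)$ be the domain of arrays over $\Sigma=M$ with $\square=1$. Its predicates are all pointwise predicates of arity at most three, and the tests $\prod_i x(i)=s$ for $s\in M$.

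**Theorem 13.** *For a nontrivial finite monoid $M$, these are equivalent:*

1. *$M$ is completely regular;*
2. *$\mathrm{Arr}(M)$ is Noetherian;*
3. *$\mathrm{Arr}(M)$ is regapprox;*
4. *register-bounded synthesis over $\mathrm{Arr}(M)$ is decidable.*

*Proof.* Item 1 implies the others by Lemma 11 and Theorem 10. Suppose item 1 fails. We show that synthesis is undecidable already for $k=1$ and $r=3$. By Theorem 6 and Fact 1, this refutes the other three items.

There is $s\in M$ with $s^j\ne s$ for all $j\ge2$. In particular $s\ne1$. Arrays with entries in $\{1,s\}$ represent finite sets, and such a set is a singleton iff its product is $s$. The statement "$x,y,z$ are sets and $z=x\uplus y$" is pointwise.

Given a two-counter machine, we build a URA that ignores the outputs and holds each counter as a set in a register $x$. To change a counter, it reads an input with product $s$ and stores it in a third register $y$. On the next input it tests $\star=x\uplus y$ for an increment, or $x=\star\uplus y$ for a decrement, and stores $\star$ in $x$. A zero test compares $x$ with the blank array. The halting state is a rejecting sink, and runs that avoid it are accepting.

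If the machine does not halt, the URA accepts every word. If it halts, some input sequence is rejected whatever the outputs are. So the URA is realisable iff the machine does not halt. ∎

### 5.2 Finite Strings with Regular Predicates

**Theorem 14.** *Let $B$ be a nonempty finite ordered alphabet and $L_1,\dots,L_n\subseteq B^*$ regular languages. Register-bounded synthesis is decidable over $B^*$ with the prefix order, the lexicographic order, the longest-common-prefix operation, the predicates $L_1,\dots,L_n$ and the constant $\varepsilon$.*

*Proof.* We show that the domain is pumpable. A word over $B\cup\{\square\}$ presents its longest blank-free prefix. Let $\mu$ be a morphism into a finite monoid recognising all $L_j$. Take $e=1$, and let $h$ record:

- whether the word is empty;
- which pairs of tracks are equal;
- for each track, whether it contains a blank and, if not, its image under $\mu$.

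Consider a step $pxq\to pxuxq$, and write $p_i,x_i,u_i$ for the tracks. If $x$ is empty, so is $u$, and there is nothing to prove. Otherwise call track $i$ *live* if $p_ix_i$ has no blank. For a live track, $u_i$ has no blank. It is also determined by $p_ix_i$, since $x_i=x_j$ implies $u_i=u_j$.

Define $f:B^*\to B^*$ by $f(p_ix_iw)=p_ix_iu_ix_iw$ for live $i$, and let $f$ fix all other strings. The words $p_ix_i$ have the same positive length, and $f$ only inserts a fixed word after each of them. So $f$ is injective, fixes $\varepsilon$, commutes with longest common prefixes, and preserves and reflects both orders. It preserves $\mu$, because $\mu(x_i)=\mu(u_i)$ is idempotent. Thus $f$ is an embedding, and it maps $[pxq]$ to $[pxuxq]$. ∎

### 5.3 The Divisibility Lattice

Here we apply Lemma 8 directly.

**Theorem 15.** *The domain $(\mathbb N_{>0},\mid,\gcd,\mathrm{lcm},1)$ is Noetherian and regapprox. Register-bounded synthesis over it is decidable.*

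*Proof.* The domain is definable in $(\mathbb N_{>0},\times)$, which is tree-automatic [Blu99]. For an $m$-tuple $a$ and a prime $p$, let $a(p)\in\mathbb N^m$ be the vector of exponents of $p$. The *support* of $a$ is the finite set of primes with $a(p)\ne0$.

*Embeddings.* Let $g$ be a finite-to-one surjection from the primes to the primes. For each prime $q$, let $f_q:\mathbb N\to\mathbb N$ be strictly increasing with $f_q(0)=0$. Define $F$ by
$$F(x)(q)=f_q\big(x(g(q))\big).\tag{4}$$
This map is injective, fixes $1$, and commutes with gcd and lcm. So it is an embedding.

*The chain condition.* The *pattern* of $v\in\mathbb N^m$ is the order type of $(0,v_1,\dots,v_m)$. Its *gaps* are the differences between consecutive distinct values in this tuple. Write $v\preceq v'$ if the patterns agree and each gap of $v$ is at most the corresponding gap of $v'$. Equivalently, $v'=f(v)$ for a strictly increasing $f$ with $f(0)=0$. The order $\preceq$ is a finite disjoint union of componentwise orders $\mathbb N^j$.

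Suppose that two tuples $a,b$ satisfy:

- (i) there is an injection $\iota$ from the support of $a$ to that of $b$ with $a(p)\preceq b(\iota(p))$;
- (ii) for each $q$ in the support of $b$, there is $p$ in the support of $a$ with $a(p)\preceq b(q)$.

Define $g$ as $\iota^{-1}$ on the image of $\iota$, by (ii) on the rest of the support of $b$, and as a bijection between the complements of the supports. Then $a(g(q))\preceq b(q)$ for all $q$. So an embedding (4) maps $a$ to $b$, and $a\sqsubseteq b$.

Condition (i) defines a wqo by Higman's lemma. Condition (ii) is reverse inclusion between the upward closures of the sets of nonzero exponent vectors. It defines a wqo because the upward-closed subsets of $\mathbb N^j$ are a wqo under reverse inclusion [Mac01]. The intersection of two wqos is a wqo, so the domain is Noetherian.

*The bound.* The *type* of a tuple is the set of patterns of its nonzero exponent vectors. In each dimension, the number of types has a computable bound. Let $F_n$ be an embedding (4) with $g$ exactly $n$-to-one and $f_q(t)=nt$. It preserves types.

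Let $n$ exceed the size of the support of $a$ and all exponents in $a$. If $b$ has the type of $a$, each pattern of that type occurs at least $n$ times in $F_n(b)$, always with gaps at least $n$. So (i) and (ii) hold, and
$$a\sqsubseteq F_n(b)\quad\text{for every }b\text{ of the same type as }a.\tag{5}$$
In particular, the tuples of any one type form a directed set.

Let $W$ consist of the pairs $(a,b)$ for which there are valuations $d_0,d_1,\dots$ such that every $(d_i,d_{i+1})$ has the type of $(a,b)$. If such a pair lies in $O(u,v)$, then by (5) so do all $(F_n(d_i),F_n(d_{i+1}))$, for one large $n$. This gives (W1). For (W2), take the valuations after the prefixes $uv^i$, colour their pairs by type, and apply Ramsey's theorem.

The type of $(a,b,x)$ determines that of $(a,b)$. So $W\times\mathbb D^\ell$ is a union of type classes, each of which is irreducible. Lemma 8 and Fact 1 finish the proof. ∎

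## 6 Conclusion

The ascending chain condition on existentially definable sets guarantees regular approximations of feasibility. It gives one explanation for the synthesis results on oligomorphic domains and discrete orders, and it extends them to domains with nontrivial operations. For arrays over finite monoids it coincides with decidability. We do not claim that it is necessary in general.

Two questions remain. First, Lemma 8 needs a computable bound on the number of irreducible pieces, and we do not know whether every Noetherian automatic domain has one. Second, the bound behind Theorem 10 is non-elementary in the number of registers. It would be useful to know the exact complexity of synthesis over bit-vectors when this number is part of the input.

## A Detailed Proofs of Section 4

### A.1 A Variant of Higman's Lemma

Let $Q$ be a wqo and $K\ge2$. For words over $Q$, write $q_1\cdots q_n\trianglelefteq w$ if $w=z_1\cdots z_n$, where each $z_i$ either is a single letter above $q_i$ or contains at least $K$ letters above $q_i$. Here "above" means $\ge$. This relation is a quasi-order compatible with concatenation.

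**Lemma 16.** *The relation $\trianglelefteq$ is a wqo on $Q^*$.*

*Proof.* The downward-closed subsets of a wqo are well-founded under inclusion. We show by induction on such a subset $F$ that $F^*$ is a wqo.

Take a sequence $w_1,w_2,\dots$ in $F^*$. If infinitely many words are empty we are done, so we may assume that none is. Let $w_1=q_1\cdots q_n$ and $r_1\cdots r_{nK}=q_1^K\cdots q_n^K$. Scan each later $w_j$ greedily for successive letters above $r_1,\dots,r_{nK}$. If some scan succeeds, then $w_1\trianglelefteq w_j$.

Otherwise each later word lies in one of the finitely many sets
$$F_1^*\,F\,F_2^*\,F\cdots F\,F_t^*\qquad(1\le t\le nK),$$
where $F_i=\{q\in F\mid q\not\ge r_i\}$ is downward closed and strictly smaller than $F$. By induction, each of these sets is a monotone image of a finite product of wqos. So $w_i\trianglelefteq w_j$ for some $1<i<j$. ∎

### A.2 Proof of Lemma 9

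Write $\le$ for $\le_{h,e}$. Put $X_0=\Delta\cup\{\varepsilon\}$ and
$$X_{d+1}=X_dX_d\ \cup\bigcup_{s\in H,\ s^2=s}\big(X_d\cap h^{-1}(s)\big)^+.$$
The factorisation forest theorem [Sim90, Kuf08] states that $X_{3|H|}=\Delta^*$. We prove both claims for $X_d$ by induction on $d$.

*Well-quasi-order.* The set $X_0$ is finite. Suppose $X_d$ is a wqo. Then so is $X_dX_d$. It remains to treat $Q^+$, where $Q=X_d\cap h^{-1}(s)$ and $s$ is idempotent.

Add to $Q$ an element $\bot$ comparable only with itself. Encode a product $x_1\cdots x_n$ of factors from $Q$ by the word $\gamma_0\cdots\gamma_n$ over the wqo $(Q\cup\{\bot\})^2$, where $\gamma_i=(x_i,x_{i+1})$ and $x_0=x_{n+1}=\bot$. Apply Lemma 16 with $K=4e+1$. Every infinite sequence in $Q^+$ then contains a product $x_1\cdots x_n$ and a later product $x'_1\cdots x'_{n'}$ such that
$$\gamma_0\cdots\gamma_n\ \trianglelefteq\ \gamma'_0\cdots\gamma'_{n'}=z_0\cdots z_n.$$

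In each $z_i$ choose a letter $\gamma'_{f(i)}\ge\gamma_i$. If $z_i$ is not a single letter, choose it so that $z_i$ has at least $2e$ further letters above $\gamma_i$ on each side. Since $\bot$ occurs only at the ends, $z_0$ and $z_n$ are single letters. So $f(0)=0$ and $f(n)=n'$. It suffices to show, for $1\le i\le n$, that
$$x_i\le y_i,\qquad\text{where }y_i=x'_{f(i-1)+1}\cdots x'_{f(i)}.$$

The first and last factors of $y_i$ are above $x_i$. If $z_{i-1}$ and $z_i$ are single letters, then $y_i$ has one factor and we are done. Otherwise at least $2e+1$ factors of $y_i$ are above $x_i$. They come from the second components of the letters above $\gamma_{i-1}$ in $z_{i-1}$, from position $f(i-1)$ on, or from the first components of the letters above $\gamma_i$ in $z_i$, up to position $f(i)$.

Among all factors of $y_i$ above $x_i$, select those of ranks $1,3,\dots,2e-1$ and the last one. These $e+1$ factors are pairwise non-adjacent. So the words $u_1,\dots,u_e$ between them all have image $s$, and
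$$x_i\ \le\ x_i\,u_1\,x_i\cdots u_e\,x_i\ \le\ y_i.$$

*Directed sets.* We compute $N_d$ such that $X_d$ is covered by at most $N_d$ directed subsets of $\Delta^*$. Take $N_0=|\Delta|+1$. A concatenation of directed sets is directed, so $N_d^2$ sets cover $X_dX_d$.

The morphism $h$ is constant on each directed set. Let $I$ be directed with idempotent image $s$. We claim that $I^\circ=I\,h^{-1}(s)\,I$ is directed. Any two of its elements lie below $xux$ and $xu'x$, for some $x\in I$ and $u,u'\in h^{-1}(s)$. The word
$$x\,u\,x\,(u'x)^e\in I^\circ$$
is above both. It arises from $xux$ by pumping the last $x$ with $u',\dots,u'$. It arises from $xu'x$ by pumping the first $x$ with $u,u',\dots,u'$.

Now let $x_1\cdots x_n$ be a product of words of $X_d$ with the same idempotent image. Assign to each factor one of the $N_d$ directed sets containing it. Let $I$ be the set assigned to $x_1$, and cut after the last factor assigned to $I$. The prefix lies in $I$, $II$ or $I^\circ$, and $I$ is not assigned to any later factor. Repeating this places the word in a concatenation of at most $N_d$ sets of these three forms. Hence we can take
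$$N_{d+1}=N_d^2+(3N_d+1)^{N_d},$$
and $N=N_{3|H|}$ is the required bound. ∎
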